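\documentclass[12pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}


\begin{document}

\title[Tight and overtwisted approximations]
{Tight and overtwisted approximations of a smoothly taut foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Kazez and Roberts that a smoothly taut $C^{\infty,0}$ foliation can be a $C^0$ limit of overtwisted contact structures while also being a $C^0$ limit of weakly symplectically fillable, universally tight ones. The foliation, on the 3-torus, and both families of contact forms are given by explicit formulas.

We also show that the same calculation applies to their examples in other 3-manifolds.
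\end{abstract}

\maketitle

\section{Introduction}

In \cite{ET}, Eliashberg and Thurston proved that a contact structure sufficiently close to a taut $C^2$ foliation is tight. Kazez and Roberts \cite{KR} discovered that this can fail for a foliation whose tangent plane field is merely continuous, even though every leaf meets a smooth closed transversal. Their Theorem~7.4 provides such foliations with both tight and overtwisted approximations. (The paper was later published with Colin \cite{CKR}; we use the numbering of \cite{KR}.)

The proof in \cite{KR} starts by inserting a {\sl phantom Reeb component} into a taut foliation. The tight approximations come from smoothing in flow boxes, a volume preserving flow, and the approximation theorem of \cite{bowden,KR3}. The overtwisted ones come from passing to a nearby foliation with a true Reeb component, putting Giroux torsion in a collar, and spreading the contact structure over the manifold by the methods of \cite{KR2}. Phantom Reeb components have since been used elsewhere, for instance in Remark~8.15 of \cite{MZ}, but we know of no other proof of this theorem.

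In Theorem~\ref{both} we prove it by direct calculation, quoting only Bennequin's theorem that the standard contact structure on $\mathbb R^3$ is tight. The foliation, described in \S~\ref{phantom}, is tangent to the kernel of $u^{2/3}\,dt-du$, where $u$ is a function on $T^2$ that vanishes on a contractible circle. The coefficient $u^{2/3}$ can be smoothed so that it is positive, or so that it dips just below zero. The first choice leads to tight contact structures, and the second to overtwisted ones.

The proof is complete at the end of \S~\ref{approximating}. Since the construction of \cite{KR} starts from an arbitrary everywhere taut foliation, we show in \S~\ref{general} that our calculation does too. The approximation theorem is used only in Corollary~\ref{all}, to know that this arbitrary foliation is a limit of tight contact structures in the first place.

Several ingredients are borrowed. Creating a phantom torus with a cube root is Proposition~4.5 of \cite{KR}. The tight forms are the familiar ones on $T^3$ \cite{Giroux1,ET}. Circle invariant contact forms were studied by Lutz \cite{Lutz}; ours are modeled on a full Lutz twist, and their overtwistedness is an instance of Giroux's criterion \cite{Giroux2}, though we exhibit the disk. Building invariant contact forms from Laplace eigenfunctions is due to Komendarczyk \cite{Kom}, and was carried out on $T^3$ by Peralta-Salas and Slobodeanu \cite{PS}. Etnyre \cite{Etnyre} uses related symmetric models to deform foliations with Reeb components into contact structures. Our contribution is the formula of Lemma~\ref{overtwisted}, which needs no propagation argument, and its use in Theorems~\ref{both} and~\ref{transfer}.

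\section{Definitions}

Throughout, $S^1=\mathbb R/2\pi\mathbb Z$, manifolds are oriented, and contact structures are smooth and positive. If $S$ is a surface, $t$ denotes the second coordinate of $S\times S^1$, which has the product orientation. The following terms for foliations agree with those of \cite{KR}.

\begin{definition}
A codimension one foliation $\mathcal F$ of a closed 3-manifold is $C^{\infty,0}$ if it has topological foliation charts that restrict to smooth immersions on horizontal planes, and its tangent plane field $T\mathcal F$ is continuous. A {\sl transversal} is a smooth curve nowhere tangent to $T\mathcal F$. The foliation is {\sl smoothly taut} if each leaf meets a simple closed transversal, and {\sl everywhere taut} if each point lies on one.
\end{definition}

A sequence of plane fields {\sl $C^0$ approximates} $\mathcal F$ if it converges uniformly to $T\mathcal F$. To verify this, it suffices to find defining 1-forms that converge uniformly to a continuous, nowhere zero form with kernel $T\mathcal F$.

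\begin{definition}
A contact structure $\xi=\ker\gamma$ on $M$ is {\sl overtwisted} if some embedded disk $D$ satisfies $T_pD=\xi_p$ for all $p\in\partial D$, and is {\sl tight} otherwise. It is {\sl universally tight} if its lift to the universal cover is tight. It is {\sl weakly symplectically fillable} if $M$ is the oriented boundary of a compact symplectic manifold $(W,\omega)$ with $\gamma\wedge\omega|_M>0$.
\end{definition}

\begin{thm}[Bennequin, \cite{Bennequin}]\label{bennequin}
The contact structure $\ker(dZ+Y\,dX)$ on $\mathbb R^3$ is tight.
\end{thm}

\section{Two contact lemmas}

The first lemma is well known, and we include its short proof.

\begin{lemma}\label{tight}
For every $\delta>0$, the form
$$\gamma=dt+\delta(\cos t\,dx-\sin t\,dy)$$
defines a weakly symplectically fillable, universally tight contact structure on $T^3=T^2\times S^1$.
\end{lemma}

\begin{proof}
We have $\gamma\wedge d\gamma=\delta^2\,dx\wedge dy\wedge dt$. Regard $T^3$ as the boundary of $T^2\times D^2$, and let $\omega$ be the sum of the area forms of the two factors. On the boundary, $\gamma\wedge\omega=dx\wedge dy\wedge dt>0$, so this is a weak filling. On the universal cover of $T^3$, the functions
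$$X=t,\qquad Y=\delta(x\sin t+y\cos t),\qquad Z=t+\delta(x\cos t-y\sin t)$$
are global coordinates in which $\gamma=dZ+Y\,dX$. Now apply Theorem~\ref{bennequin}.
\end{proof}

The point of the second lemma is that $k$ is arbitrary. The term $k(u)\,du$ tilts the planes as far as we like without affecting the contact condition.

\begin{lemma}\label{overtwisted}
Let $u$ be a smooth function and $\lambda$ a smooth 1-form on a compact surface $S$, possibly with boundary. Suppose that
\begin{enumerate}
\item $\Omega=u\,d\lambda+\lambda\wedge du$ is a positive area form, and
\item $u=0$ on the boundary of a smooth disk $\Delta$ in the interior of $S$.
\end{enumerate}
There is a $\delta_0>0$ such that for all $\delta\in(0,\delta_0)$, all $\epsilon>0$, and all smooth functions $k$ of one variable, the form
$$\beta=(u^2-\delta)\,dt+\epsilon u\lambda-k(u)\,du$$
defines an overtwisted contact structure on $S\times S^1$.
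\end{lemma}

\begin{proof}
Since $d\beta=2u\,du\wedge dt+\epsilon(du\wedge\lambda+u\,d\lambda)$,
\begin{align*}
\beta\wedge d\beta
&=\epsilon\big((u^2-\delta)(u\,d\lambda-\lambda\wedge du)+2u^2\lambda\wedge du\big)\wedge dt\\
&=\epsilon\,(u^2\Omega+\delta\Omega')\wedge dt,
\end{align*}
where $\Omega'=\lambda\wedge du-u\,d\lambda$. Along $u^{-1}(0)$ we have $\Omega'=\Omega$, so $\Omega'>0$ on an open neighborhood $U$ of $u^{-1}(0)$. Hence $u^2\Omega+\delta\Omega'$ is positive on $U$ for every $\delta>0$. On the compact set $S\setminus U$ we have $u^2\Omega>0$, so the sum is positive there for $\delta$ less than some $\delta_0$, which depends only on $u$ and $\lambda$.

Let $D$ be the graph of $t=-k(0)u/\delta$ over $\Delta$. This is an embedded disk whose tangent planes are the kernels of $\delta\,dt+k(0)\,du$. Along $\partial D$ we have $u=0$, and so $\beta=-(\delta\,dt+k(0)\,du)$. Thus $D$ is an overtwisted disk.
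\end{proof}

\section{A phantom torus in $T^3$}\label{phantom}

\begin{example}\label{example}
On $T^2=S^1\times S^1$, set
$$u=\cos x+\cos y+\cos(x+y),\qquad
\lambda=(u_y-\tfrac12u_x)\,dx-(u_x-\tfrac12u_y)\,dy.$$
Let $\mathcal H$ be the foliation of $T^3$ whose leaves are the graphs
$$t=z+3u^{1/3},\qquad z\in S^1.$$
Here $u^{1/3}$ is the real cube root, and $u^{2/3}$ will denote its square.
\end{example}

\begin{lemma}\label{pair}
Zero is a regular value of $u$, and the pair $(u,\lambda)$ satisfies the hypotheses of Lemma~\ref{overtwisted}.
\end{lemma}

\begin{proof}
At a critical point, $\sin x=\sin y=-\sin(x+y)$, so $x+y=\pi$ or $x=y$. In the first case $u=-1$. In the second, $\sin x\,(1+2\cos x)=0$, and $u$ is $3$, $-1$, or $-3/2$. Thus $0$ is a regular value.

Since $u_{xx}-u_{xy}+u_{yy}=-u$, we have $d\lambda=u\,dx\wedge dy$, and therefore
$$\Omega=(u^2+u_x^2-u_xu_y+u_y^2)\,dx\wedge dy.$$
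This is positive, because $u$ and $du$ have no common zero.

Finally, $u=-1$ on the boundary of the square $[-\pi,\pi]^2$, and $u=3$ at its center. So $u^{-1}(0)$ contains a smooth circle inside the square, and this circle bounds a disk $\Delta$.
\end{proof}

\begin{prop}\label{foliation}
The foliation $\mathcal H$ is $C^{\infty,0}$, transversely oriented, and smoothly taut. Its tangent plane field is the kernel of
$$\alpha=u^{2/3}\,dt-du.$$
\end{prop}

\begin{proof}
The form $\alpha$ is continuous, and it is nowhere zero because $0$ is a regular value of $u$. Where $u\ne0$, the foliation is smooth and is defined by $d(t-3u^{1/3})=u^{-2/3}\alpha$. Near a zero of $u$, choose coordinates $(u,v)$ on $T^2$. The homeomorphism
$$(w,v,z)\mapsto(u,v,t)=(w^3,\,v,\,z+3w)$$
is then a foliation chart. It smoothly immerses each plane of constant $z$, with tangent planes spanned by $\partial_v$ and $w^2\partial_u+\partial_t$, and $\alpha$ vanishes on both vectors. Thus $\mathcal H$ is $C^{\infty,0}$ and is transversely oriented by $\alpha$. If $u(p)\neq0$, the circle $\{p\}\times S^1$ is a transversal that meets every leaf.
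\end{proof}

Notice that the torus $\partial\Delta\times S^1$ is tangent to $T\mathcal H$ but is not a leaf. It is a {\sl phantom torus} in the sense of \cite{KR}. It separates $T^3$, so no closed transversal meets it, and $\mathcal H$ is not everywhere taut.

\section{Approximating the example by contact structures}\label{approximating}

\begin{thm}[Theorem~7.4, \cite{KR}]\label{both}
There are transversely oriented, smoothly taut $C^{\infty,0}$ foliations that are $C^0$ limits of weakly symplectically fillable, universally tight contact structures and are also $C^0$ limits of overtwisted contact structures. The foliation $\mathcal H$ of Example~\ref{example} is one of them.
\end{thm}

\begin{proof}
By Proposition~\ref{foliation}, it remains to approximate $\alpha$. For $\delta>0$, put
$$f=(u^2+\delta)^{1/3},\qquad \tau=t-\int_0^u(s^2+\delta)^{-1/3}\,ds,$$
so that $f\,d\tau=f\,dt-du$. Consider the smooth forms
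\begin{align*}
\gamma_\delta&=f\,dt-du+\delta f\,(\cos\tau\,dx-\sin\tau\,dy),\\
\beta_\delta&=f\,dt-du+\delta f^{-2}(u\lambda-2\,dt).
\end{align*}
Since $0\le f-u^{2/3}\le\delta^{1/3}$ and $\delta f^{-2}\le\delta^{1/3}$, both converge uniformly to $\alpha$ as $\delta\to0$.

The form
$$f^{-1}\gamma_\delta=d\tau+\delta(\cos\tau\,dx-\sin\tau\,dy)$$
is the pullback of the form of Lemma~\ref{tight} by the orientation preserving diffeomorphism $(x,y,t)\mapsto(x,y,\tau)$. Hence $\ker\gamma_\delta$ is a weakly symplectically fillable, universally tight contact structure.

The form
$$f^2\beta_\delta=(u^2-\delta)\,dt+\delta u\lambda-(u^2+\delta)^{2/3}\,du$$
is that of Lemma~\ref{overtwisted}, with $\epsilon=\delta$ and $k(u)=(u^2+\delta)^{2/3}$. By Lemma~\ref{pair}, $\ker\beta_\delta$ is an overtwisted contact structure for all $\delta<\delta_0$.
\end{proof}

The smooth fibrations $\ker d\tau$ also converge to $T\mathcal H$, so $\mathcal H$ is a limit of everywhere taut foliations as well. Pulling $u$ and $\lambda$ back to finite covers of $T^2$ gives further examples, with the same proof.

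\section{Approximating other foliations by contact structures}\label{general}

This section is not needed for Theorem~\ref{both}. Its purpose is to recover the remaining examples of \cite{KR}. The one additional idea is to pull back by a map that collapses a solid torus onto its core, which makes room for the form of Lemma~\ref{overtwisted}.

Let $\mathcal F$ be a transversely oriented, everywhere taut $C^{\infty,0}$ foliation of a closed 3-manifold $M$, and let $c$ be a simple closed transversal. Choose a tubular neighborhood $N=\{r\le3\}\times S^1$ of $c$, with positively oriented cylindrical coordinates $(r,\theta,t)$, on which $\partial_t$ is transverse to $\mathcal F$. The leaves of $\mathcal F|N$ are then smooth graphs $t=G_z(p)$ over the disk, where $z\in S^1$ and $G_z(0)=z$. Call a 1-form on $N$ {\sl normalized} if its value on $\partial_t$ is $1$, and let $\eta$ be the normalized form defining $T\mathcal F$. Set $N_0=\{r\le2\}\times S^1$.

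Choose a smooth function $\rho(r)$ with $\rho=0$ on $[0,2]$, $\rho'>0$ on $(2,3]$, and $\rho(r)=r$ near $3$. For $s\in[0,1]$, let $\pi_s:M\to M$ be the identity outside $N$, and on $N$ replace $r$ by $sr+(1-s)\rho(r)$. We use the same symbol for the induced map of the disk. For $s>0$ these maps are diffeomorphisms isotopic to the identity, and they converge smoothly to $\pi=\pi_0$. The map $\pi$ takes $M\setminus N_0$ diffeomorphically onto $M\setminus c$, and it pulls every normalized form back to $dt$ on $N_0$.

\begin{example}[Inserting a phantom Reeb component]\label{insert}
On $N$, set $u=r^2-1$. Let $h(u)$ be a continuous function that vanishes for $u\ge2$, and whose graph is a smooth curve with a vertical tangent at $u=0$ and nowhere else. For instance, multiply $3u^{1/3}$ by a cutoff function. Define $\mathcal H$ by replacing the leaves of $\mathcal F|N$ with the graphs
$$t=G_z(\pi(p))+h(u).$$
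When $\mathcal F|N$ consists of the disks of constant $t$, this is the construction of Example~4.6 of \cite{KR}.

On $N_0$ the new leaves are $t=z+h(u)$, and outside $N_0$ they are the preimages under $\pi$ of the old ones. As in Proposition~\ref{foliation}, a smooth parametrization of the graph of $h$ shows that $\mathcal H$ is $C^{\infty,0}$ and transversely oriented, with
$$T\mathcal H=\ker(a\,\pi^*\eta-b\,du)\quad\text{on }N.$$
Here $(a(u),b(u))$ is the unit tangent to the graph of $h$ in the direction of increasing $u$. Thus $a$ and $b$ are continuous, $a\ge0$, $a(0)=0$, and $(a,b)=(1,0)$ for $u\ge2$. The graphs $t=G_z(\pi_s(p))+(1-s)h(u)$ give a $C^0$ isotopy from $\mathcal H$ to $\mathcal F$.

The foliation $\mathcal H$ is smoothly taut. Indeed, each leaf that meets $N$ meets the transversal $c$. Any other leaf is a leaf of $\mathcal F$, so it meets a simple closed transversal to $\mathcal F$. Perturb this transversal off $c$ and take its preimage under $\pi$.
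\end{example}

\begin{thm}\label{transfer}
Suppose that $\mathcal F$ is a $C^0$ limit of contact structures $\xi_n$. Then the foliation $\mathcal H$ of Example~\ref{insert} is a $C^0$ limit of contact structures, each isotopic to some $\xi_n$. It is also a $C^0$ limit of overtwisted contact structures.
\end{thm}

\begin{proof}
For large $n$, the structure $\xi_n$ is defined on $N$ by a normalized form $\eta_n$, and $\eta_n\to\eta$ uniformly. Choose smooth functions $a_1(u)>0$ and $b_1(u)$ that are uniformly close to $a$ and $b$, and equal to them for $u\ge2$.

Let $H$ be the primitive of $b_1/a_1$ that vanishes for $u\ge2$. The shear $\Psi(p,t)=(p,t-H(u))$ extends by the identity to a diffeomorphism of $M$ isotopic to the identity. As $s\to0$ and $n\to\infty$,
$$a_1\Psi^*\pi_s^*\eta_n\to a_1\Psi^*\pi^*\eta=a_1\pi^*\eta-b_1\,du$$
uniformly on $N$. Outside $N$, we have $\Psi^*\pi_s^*\xi_n=\xi_n$ and $\mathcal H=\mathcal F$. This proves the first assertion.

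For the second, let $\lambda=-r^2d\theta$. Then $u\,d\lambda+\lambda\wedge du=2r\,dr\wedge d\theta$, so Lemma~\ref{overtwisted} applies to the disk $r\le2$. Take $0<\delta<\min(\delta_0,1)$, let $\chi(r)$ be a smooth function equal to $1$ for $r\le2$ and to $0$ near $r=3$, and define on $N$
$$\beta=\frac{a_1}{u^2+\delta}\Big((u^2-\delta)\,\pi^*\eta_n+\epsilon\chi u\lambda\Big)-b_1\,du.$$
Near $\partial N$ the kernel of $\beta$ is $\xi_n$, so it extends over $M$ by $\xi_n$.

On $N_0$ we have $\pi^*\eta_n=dt$, so $\beta$ is a positive multiple of the form of Lemma~\ref{overtwisted}, with $k=(u^2+\delta)b_1/a_1$. It is therefore contact and overtwisted there for every $\epsilon>0$.

For $2\le r\le3$, the form $\beta$ is a positive multiple of $\beta'=\pi^*\eta_n+\epsilon\sigma$, where $\sigma=\chi u\lambda/(u^2-\delta)$. Since $\sigma$ is a form on the disk, $\sigma\wedge d\sigma=0$, and so
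$$\beta'\wedge d\beta'=\pi^*(\eta_n\wedge d\eta_n)+\epsilon\Theta$$
with $\Theta$ independent of $\epsilon$. The first term is positive for $r>2$ and zero at $r=2$. At $r=2$ the sum is already known to be positive, so $\Theta>0$ there, and hence nearby. Thus the sum is positive on a neighborhood of $r=2$ that does not depend on $\epsilon$. By compactness it is positive on the rest of $2\le r\le 3$ once $\epsilon$ is small.

Finally,
$$\Big|\,a_1\frac{u^2-\delta}{u^2+\delta}-a\,\Big|\le|a_1-a|+\frac{2\delta a}{u^2+\delta},$$
and the last term tends uniformly to $0$ with $\delta$, because $a$ is continuous and $a(0)=0$. Choosing first $a_1,b_1,\delta$, and $n$, and then $\epsilon$, makes $\beta$ as close as we wish to $a\,\pi^*\eta-b\,du$.
\end{proof}

To apply this to an arbitrary $\mathcal F$, we quote the approximation theorem.

\begin{thm}[Theorem~1.2, \cite{KR3}; see also \cite{bowden}]\label{approx}
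On a closed, connected, oriented 3-manifold other than $S^1\times S^2$, every transversely oriented, everywhere taut $C^{\infty,0}$ foliation is a $C^0$ limit of weakly symplectically fillable, universally tight contact structures.
\end{thm}

\begin{cor}\label{all}
Every foliation as in Theorem~\ref{approx} is $C^0$ isotopic to a transversely oriented, smoothly taut $C^{\infty,0}$ foliation that has both kinds of approximation described in Theorem~\ref{both}.
\end{cor}

\begin{proof}
Form $\mathcal H$ as in Example~\ref{insert}, and apply Theorem~\ref{transfer} to the contact structures given by Theorem~\ref{approx}. Weak fillability and universal tightness are preserved by isotopy.
\end{proof}

\end{document}
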